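\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\bWh}{\mathbf{Wh}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\iso}{\textup{-iso}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A tom Dieck splitting for equivariant piecewise linear $h$-cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

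\begin{document}

\begin{abstract}
Goodwillie, Igusa, Malkiewich and Merling split the stable space of equivariant $h$-cobordisms on a smooth $G$-manifold over the conjugacy classes of subgroups of the finite group $G$. They suggested that their formula also holds for piecewise linear manifolds. We settle the PL case. The formula fails for every nontrivial group, but the space still splits: each factor has to be divided by the higher Whitehead theory of the isotropy groups. We deduce an equivariant PL stable parametrized $h$-cobordism theorem. We also prove an isovariant splitting, and we give an explicit stable range in both categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $h$-cobordisms on a compact manifold $M$ are the points of a moduli space $\mc H(M)$, and much of what is known about automorphisms of high-dimensional manifolds passes through this space. In dimensions at least five, the $s$-cobordism theorem identifies its set of components with the Whitehead group $\Wh(M)$. The theorem of Waldhausen, Jahren and Rognes \cite{WJR} identifies the entire stabilization $\mc H^\infty(M)$ with $\Omega^{\infty+1}\bWh(M)$, where $\bWh$ is the smooth or PL Whitehead spectrum. We write $\mc H^\infty(Z)=\Omega^{\infty+1}\bWh(Z)$ for any space $Z$.

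Now let a finite group $G$ act on $M$. Let $\mc H_G(M)$ be the space of equivariant $h$-cobordisms, and let $\mc H^{\mc U}_G(M)$ be its stabilization by all representation discs. In the smooth category, Goodwillie, Igusa, Malkiewich and Merling \cite[Theorem 1.1]{GIMM} prove that
\begin{equation}\label{smooth}
\mc H^{\mc U}_G(M)\simeq\prod_{(H)\le G}\mc H^\infty(M^H_{hWH}),
\end{equation}
where $WH=NH/H$ is the Weyl group. They show that \eqref{smooth} is false for topological manifolds. They consider it likely that \eqref{smooth} and its unstable isovariant form hold for PL manifolds, and they leave this open. On $\pi_0$ the prediction is correct, by the equivariant $s$-cobordism theorem of Browder--Quinn and Rothenberg \cite{BQ,Ro}.

In this paper we extend the splitting theorem to the PL category, where the factors turn out to be different. From here on everything is PL unless it is called smooth, and $G$-manifolds are locally linear. Thus $\bWh(Z)$ is the cofiber of the assembly map $\mb A(*)\wedge Z_+\to\mb A(Z)$ for the connective $K$-theory of finite retractive spaces. It has $\pi_0=0$ and $\pi_1=\Wh(Z)$. For a finite group $\Pi$ and a $\Pi$-CW complex $X$, define
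\[
\bWh(X;\Pi)=\cofib\Big(X_+\wedge_{\Or\,\Pi}\tau_{\ge2}\bWh\big((-)_{h\Pi}\big)\longrightarrow\bWh(X_{h\Pi})\Big).
\]
The arrow is assembly over the orbit category \cite{DL}. Its source is the equivariant homology of $X$ whose coefficient spectrum at $\Pi/K$ is the simply connected cover of $\bWh(BK)$.

\begin{thm}\label{main}
For every finite group $G$ and every compact PL $G$-manifold $M$, there is an equivalence
\[
\mc H^{\mc U}_G(M)\simeq\prod_{(H)\le G}\Omega^{\infty+1}\bWh(M^H;WH).
\]
\end{thm}

The maps to the cofibers give a comparison map from the PL version of the right-hand side of \eqref{smooth} to $\mc H^{\mc U}_G(M)$. It is a bijection on $\pi_0$, but it is rarely an equivalence.

\begin{thm}\label{failure}
The comparison map is an equivalence if and only if $G$ acts freely on $M$. If $G\ne1$ and $M$ is a point, then the two sides of \eqref{smooth} are not even abstractly equivalent in the PL category: the left side is homotopy discrete, and the right side has infinite $\pi_4$.
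\end{thm}

Together with \cite{MM}, the smooth splitting expresses equivariant $h$-cobordisms in terms of algebraic $K$-theory. Theorem \ref{main} does the same in the PL category. Let $\mb A^s(Z)$ be the homotopy fiber of $\mb A(Z)\to\tau_{\le1}\bWh(Z)$, the part of $A$-theory with trivial Whitehead torsion.

\begin{cor}[Equivariant PL stable parametrized $h$-cobordism theorem]\label{Atheory}
For every compact PL $G$-manifold $M$ there is a homotopy fiber sequence
\[
\mc H^{\mc U}_G(M)\to\prod_{(H)}\Omega^\infty\Big(M^H_+\wedge_{\Or\,WH}\mb A^s\big((-)_{hWH}\big)\Big)\to\prod_{(H)}\Omega^\infty\mb A(M^H_{hWH}).
\]
\end{cor}

For isovariant $h$-cobordisms, stabilization by intervals is already enough to produce a splitting. Write $\mc H^\infty_{G\iso}(M)$ for that stabilization, and $M_H$ for the set of points with stabilizer exactly $H$. Triangulate $M$ and $M/G$ compatibly. For a simplex $\sigma$ of $M/G$, let $O_\sigma\subseteq M$ be the preimage of its open star.

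\begin{thm}\label{isovariant}
For every compact PL $G$-manifold $M$,
\[
\mc H^\infty_{G\iso}(M)\simeq\prod_{(H)\le G}\Omega^{\infty+1}\cofib\Big(\hocolim_\sigma\tau_{\ge2}\bWh\big((O_\sigma)_H/WH\big)\to\bWh(M_H/WH)\Big).
\]
\end{thm}

Finally, the stable splittings describe the unstable spaces in a range.

\begin{thm}\label{range}
Let $M$ be a compact smooth $G$-manifold, or a compact PL $G$-manifold for which the manifolds $M_H/WH$ are smoothable. Let $k\ge0$. Suppose that for every subgroup $H$, each component of $M^H$ has dimension at least $\max(2k+7,3k+4)$, and $M^H\setminus M_H$ has codimension at least $k+3$ in $M^H$. Then $\mc H_G(M)\to\mc H^{\mc U}_G(M)$ is $(k+1)$-connected, in the respective category.
\end{thm}

The smooth case follows quickly from \cite{GIMM} and Igusa's theorem \cite{Ig}; the PL case needs the work done here. We do not decide whether the unstable PL space splits outside this range, and we do not address naturality of the splittings in $M$.

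Like \cite{GIMM}, we filter by orbit types, although we filter the concordance group rather than the $h$-cobordism space. The correction terms arise because a family of PL concordances that fixes the singular set cannot in general be deformed to fix a neighborhood of it. We show that the germs along the singular set form a homology theory, and we compute its coefficients by the Alexander trick. This identifies the filtration quotients. We then split the filtration by transfers along disc bundles, which exist after stabilization.

Apart from \cite{GIMM}, the closest earlier work that we know is Anderson and Hsiang's comparison of PL and topological pseudo-isotopies of polyhedra \cite{AH}. The use of homology with stratified coefficients to measure local contributions is familiar from the topological theory of Quinn and Steinberger \cite{Q,St}.

\subsection{Overview}
Section \ref{sec:prelim} proves equivariant forms of some classical PL lemmas. Section \ref{sec:strata} studies germs of concordances and derives the basic exact sequence. Section \ref{sec:stab} turns concordance groups into spectra, and states the known results that we use. Section \ref{sec:split} proves the theorems above.

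\section{Preliminaries on $G$-polyhedra}\label{sec:prelim}

\subsection{Cones and corners}
We use elementary PL topology as in \cite{RS}. Polyhedra are locally compact and finite-dimensional, and carry a PL action of $G$. Subsets, functions and triangulations are invariant, and maps are equivariant. Triangulations are taken so fine that the orbits of simplices triangulate the orbit space; two barycentric subdivisions suffice. Put $\R_+=[0,\infty)$ and $J=[-1,1]$. The disc $D(V)$ of a representation is the unit ball of an invariant polyhedral norm. In a \emph{$G$-manifold}, each point $x$ has a $G_x$-equivariant chart centered at the origin of $V$ or $V\times\R_+$, for some $G_x$-representation $V$.

For compact $L$, write $cL$ for the cone and $\mathring cL$ for the infinite open cone. Pseudo-radial projection identifies the complement of the apex in $\mathring cL$ with $L\times(0,\infty)$, preserving the radius and any given subcone. Products of open cones are open cones. If a simplex $\tau$ has stabilizer $K$ and link $L$, then the orbit of its open star is $G\times_K(\mathring\tau\times\mathring cL)$, compatibly with subcomplexes.

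For a closed subpolyhedron $T\subseteq X$, let $\Aut(X,T)$ be the simplicial group whose $p$-simplices are the compactly supported automorphisms of $\Delta^p\times X$ over $\Delta^p$ that fix $\Delta^p\times T$ pointwise. The \emph{concordance group} is
\[
C(X,T)=\Aut(X\times\R_+,T\times\R_+).
\]
We omit $T$ when it is empty. Extension by the identity makes $C$ covariant for open inclusions. Call a simplex of a simplicial group \emph{based} if its initial vertex is the identity. A simplicial subgroup that contains all based simplices contains the identity component.

\begin{lem}[Alexander trick]\label{alex}
If $T\subseteq\mathring cL$ is empty or an open subcone, then $\Aut(\mathring cL,T)$ is contractible.
\end{lem}

\begin{proof}
The group is an increasing union of copies of $\Aut(cL,L\cup(T\cap cL))$. A map from $\partial\Delta^p$ into the latter gives an automorphism of $(\partial\Delta^p\times cL)\cup(\Delta^p\times L)$. The product $\Delta^p\times cL$ is the cone on this set, with vertex (barycenter, apex). The conical extension commutes with the linear projection to $\Delta^p$ and fixes $T$.
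\end{proof}

\begin{lem}\label{corner}
Let $X=X_0\cup_{L\times0}(L\times[0,1])$, with $L$ not necessarily compact, and let $X^\circ=X\setminus(L\times1)$.
\begin{enumerate}
\item[(a)] There is a homeomorphism $X\times\R_+\cong X^\circ\times\R_+$ that is the identity on $X_0\times\R_+$ and preserves the $L$-coordinate.
\item[(b)] The inclusion $C(X^\circ)\to C(X)$ is an equivalence. In particular, $C(\Int X)\simeq C(X)$ for every $G$-manifold $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $[0,1]\times\R_+$ and $[0,1)\times\R_+$ are half-planes with $0\times\R_+$ as a boundary ray. This gives (a).

A finite subcomplex of $C(X)$ is the identity near $L\times1\times[a,\infty)$ for some $a$. Choose an isotopy of $[0,1]\times\R_+$, fixed on $0\times\R_+$, that slides $1\times[0,a]$ around the corner into the bottom edge. Conjugation by this isotopy preserves $C(X^\circ)$ and carries the finite subcomplex into it. This gives (b).
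\end{proof}

\subsection{Extending and fragmenting isotopies}

\begin{lem}\label{cutoff}
Let $O\subseteq X$ be open. Let $f\colon\Delta^p\times O\to\Delta^p\times X$ be an open embedding over $\Delta^p$ which is the inclusion at the initial vertex $v_0$.
\begin{enumerate}
\item[(a)] If a compact set $A\subseteq O$ is fixed pointwise by every $f_s$, then $f$ agrees near $\Delta^p\times A$ with a based simplex of $\Aut(X)$.
\item[(b)] If $f\in\Aut(X)$ and an open cover of $X$ is given, then $f$ is a product of based simplices, each supported in a member of the cover.
\end{enumerate}
In both cases the new maps fix every point that is fixed by all the $f_s$.
\end{lem}

\begin{proof}
Choose a PL contraction $\kappa\colon\Delta^p\times[0,1]\to\Delta^p$ rel $v_0$, with $\kappa(s,0)=v_0$ and $\kappa(s,1)=s$. Write $f_{s,a}=f_{\kappa(s,a)}$. Let $\lambda\colon O\to[0,1]$ have compact support, and let $Y\subseteq O$ be a compact polyhedral neighborhood of that support. For some $\delta>0$, the map
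\[
u(s,a,b,y)=f_{s,b}^{-1}f_{s,a}(y)
\]
is defined whenever $y\in Y$ and $|a-b|\le\delta$. It is PL on a compact polyhedron, hence Lipschitz. For large $m$ and $0\le i<m$, put
\[
g^{i,\lambda}_s(x)=f_{s,i/m}^{-1}\,f_{s,(i+\lambda(x))/m}(x),
\]
extended by the identity off the support of $\lambda$.

We claim that this is bijective for large $m$. It sends the support of $\lambda$ into $Y$, so points outside $Y$ have exactly one preimage. The preimages of $y\in Y$ correspond to the fixed points of the self-map
\[
a\longmapsto\lambda\big(u(s,i/m,(i+a)/m,y)\big)
\]
of $[0,1]$. Its Lipschitz constant is $O(1/m)$, so it has exactly one fixed point. Thus $g^{i,\lambda}$ is a based simplex of $\Aut(X)$.

For (a), take $\lambda=1$ near $A$. The product $g^{0,\lambda}\cdots g^{m-1,\lambda}$ telescopes to $f$ near $A$. For (b), choose $0=\lambda_0\le\dots\le\lambda_q$ with $\lambda_q=1$ on the support of every $f_s$, and with each $\lambda_n-\lambda_{n-1}$ supported in a member of the cover. Then $f$ is the product of the $g^{i,\lambda_q}$. Each of these is the product of the maps $(g^{i,\lambda_{n-1}})^{-1}g^{i,\lambda_n}$, which are the identity where $\lambda_n=\lambda_{n-1}$.
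\end{proof}

\subsection{Regular neighborhoods}
The next lemma is the usual uniqueness argument for derived neighborhoods \cite[Chapter 3]{RS}. Let $\phi\colon X\to\R_+$ have zero set $Z$, and put $X_\eps=\{\phi\le\eps\}$.

\begin{lem}\label{level}
Let $f$ be an open embedding of a neighborhood of some $X_\delta$, $\delta>0$, into $X$. Suppose that $f(Z)=Z$, that $f$ is the identity outside a compact set, and that $\phi f=\phi$ on $T\cap X_\delta$ for a closed subpolyhedron $T\supseteq Z$. Then for small $\eps$ there is a vertex $\theta\in\Aut(X,T)$ such that $f\theta$ restricts to an automorphism of $X_\eps$ preserving $\phi^{-1}(\eps)$.
\end{lem}

\begin{proof}
On $X_\delta$ the functions $\phi$ and $\phi'=\phi f$ have the same zero set. Triangulate $X_\delta$, with $T\cap X_\delta$ a subcomplex, so that both functions are linear on simplices. They agree outside the interior of a finite subcomplex, and we work in that subcomplex. Let $\eps$ be smaller than all their positive values at its vertices.

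Form two derived subdivisions. In each simplex that meets $Z$ without lying in it, place the new vertex on $\{\phi=\eps\}$ for the first subdivision and on $\{\phi'=\eps\}$ for the second. Use the same point when $\phi=\phi'$ on the simplex, and use barycenters in all other simplices. The sets $\{\phi\le\eps\}$ and $\{\phi'\le\eps\}$ are the simplicial neighborhoods of $Z$ in the two subdivisions. The canonical isomorphism $\theta$ between the subdivisions carries one to the other and matches their frontiers. It fixes $T$ and extends to $X$ by the identity. Finally $X_\eps\subseteq f(X_\delta)$ for small $\eps$, so $f\theta(X_\eps)=X_\eps$.
\end{proof}

The lemma applies to any germ along $Z$ that fixes $T$ and is the identity germ outside a compact subset of $Z$. Indeed, take a representative on a compact neighborhood of that subset and the identity elsewhere. This is an open embedding near $X_\delta$ for small $\delta$.

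\subsection{Disc bundles}
A \emph{bundle} is a map $E\to B$ with compact fibers such that, over each simplex $\Delta$ of some triangulation, $E$ is a product $\Delta\times F$, equivariantly for the stabilizer of $\Delta$. A simplex retracts onto each of its horns. Hence, if $B$ collapses simplicially and equivariantly to a subcomplex, an isomorphism between two bundles over the subcomplex extends over $B$. Applying this to the star of a vertex shows that bundles are equivariantly locally trivial. The same holds for bundles with a section.

Let $\widetilde C(E)\subseteq C(E)$ be the subgroup of concordances that cover concordances of $B$.

\begin{lem}\label{lift}
The map $\widetilde C(E)\to C(B)$ is a trivial Kan fibration.
\end{lem}

\begin{proof}
Let $g$ be a $p$-simplex of $C(B)$ with a lift over $\partial\Delta^p$. Choose a compact subpolyhedron $Y\subseteq B$ and $a>0$ so that these data are supported over the topological interior of $Y\times[0,a]$. A lift of $g$ is an isomorphism between $\Delta^p\times E\times\R_+$ and its pullback by $g$. We are given such an isomorphism on the top of the cylinder $(\Delta^p\times Y)\times[0,a]$, and on the sides lying over $\partial\Delta^p$ and over the frontier of $Y$. Triangulate so that the projection to $\Delta^p\times Y$ is simplicial. Then the cylinder collapses equivariantly to its top and sides, so the isomorphism extends.
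\end{proof}

The zigzag $C(B)\xleftarrow{\sim}\widetilde C(E)\to C(E)$ is the \emph{transfer}. PL fixed sets need not have normal bundles, so we use the following substitute. It is an equivariant form of arguments of Milnor and Kuiper--Lashof \cite{Mi,KL}.

\begin{lem}\label{disc}
Let $r\colon B\to X$ be a map from a compact polyhedron to a $G$-manifold without boundary. Every neighborhood of the section $\{(b,r(b),0)\}$ of $B\times X\times\R_+$ contains a neighborhood $E$ such that $E\to B$ is a bundle whose fibers are cones on representation discs.
\end{lem}

\begin{proof}
Let $V$ be a representation of a subgroup $K$, and let $\mathbb D=\{(v,t):|v|\le t\le1\}$ be the cone on $D(V)$. Its germ at the apex $0$ is isomorphic to that of $V\times\R_+$ at the origin. We claim that restriction from the $K$-equivariant group $\Aut(\mathbb D,0)$ to the group of germs at $0$ is a trivial Kan fibration. Based simplices lift by Lemma \ref{cutoff}(a). Vertices lift by Lemma \ref{level}, since an automorphism of $\eps\mathbb D$ that preserves its base extends across the remaining collar. The kernel is $\Aut(\mathbb D\setminus0)\cong C(D(V))$, which is contractible by Lemmas \ref{corner}(a) and \ref{alex}. This proves the claim.

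In a chart of $X$, the formula $(b,x,t)\mapsto(b,x-r(b),t)$ trivializes the germ of $B\times X\times\R_+$ along the section. Triangulate $B$ so finely that this germ is trivial over each simplex $\Delta$, equivariantly for its stabilizer $K$. We build, skeleton by skeleton, a bundle $E$ with a section and an identification of its germ with the given one. Suppose $E$ is defined over $\partial\Delta$. By the claim, the trivialization of the germ extends, one face at a time, to a trivialization of $E|_{\partial\Delta}$. (The fibers match because a cone is determined up to homeomorphism by its germ at the apex.) Use this trivialization to attach $G\times_K(\Delta\times\mathbb D)$.

Some neighborhood $\mc N$ of the section of $E$ now embeds over $B$ in the prescribed neighborhood, and it remains to compress $E$ into $\mc N$. Choose functions $\mu_1,\dots,\mu_q\colon B\to[0,1]$, each supported in the orbit of a trivializing set, such that the sets $B_i=\{\mu_i=1\}$ cover $B$. There are isotopies of embeddings $\mathbb D\to\mathbb D$, fixed near $0$, that shrink $\mathbb D$ into any neighborhood of $0$. Running one for time $\mu_i(b)$ in the fiber over $b$ gives an embedding $e_i\colon E\to E$. Choose these in order, so that $e_i(E|_{B_i})\subseteq(e_1\cdots e_{i-1})^{-1}(\mc N)$. Then $e_1\cdots e_q(E)\subseteq\mc N$.
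\end{proof}

\section{Concordances and strata}\label{sec:strata}

\subsection{Extension from a closed stratum}
Let $U$ be a $G$-manifold, and let $U_{(H)}=G\cdot U_H$. The map $U_{(H)}\to U_H/WH$ is a covering. A concordance of the base has a unique lift that is the identity at large height. Hence $C(U_{(H)})$ is the nonequivariant group $C(U_H/WH)$.

\begin{prop}\label{extend}
If $N=U_{(H)}$ is closed in $U$, then restriction $C(U)\to C(N)$ is surjective.
\end{prop}

\begin{proof}
First, based simplices lift. By Lemma \ref{cutoff}(b) it suffices to lift a based simplex $f$ supported in a chart $G/H\times Y$ of $N\times\R_+$ that has a neighborhood $G\times_H(Y\times V)$. A lift is $(y,v)\mapsto(f_{s,\mu(v)}(y),v)$, where $\mu\colon V\to[0,1]$ is compactly supported and $\mu(0)=1$. The same argument lifts based simplices along $\Aut(U\times\R)\to\Aut(N\times\R)$.

It remains to lift one vertex $g$ in each component. By Lemma \ref{corner}(b) we may assume that $U$ has no boundary. Then $g$ restricts to an automorphism $g_0$ of $N\times0$. Extend $g$ to $N\times\R$ by $g_0\times\id$ at negative heights, and let $g^a$ be this extension translated upward by $a$. The maps $g^0(g^{-a})^{-1}$ for $a\ge0$ form a compactly supported isotopy starting at the identity. For large $a$ they agree with $g^0$ on $N\times[-1,\infty)$. So there is a vertex $f\in\Aut(U\times\R)$ that agrees with $g^0$ on $N\times[-1,\infty)$.

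Choose a simplicial map $d\colon U\to[0,1]$ with zero set $N$. Apply Lemma \ref{level} to $f$, with $\phi(x,t)=\max(d(x),-t)$ and $T=N\times\R$. We get a compactly supported automorphism of $\{d\le\eps\}\times[-\eps,\infty)$ that extends $g^0$. Translating and applying Lemma \ref{corner}(a), we get an element of $C(\{d<\eps\})\subseteq C(U)$ that restricts to $g^\eps$ on $N\times\R_+$. This restriction lies in the component of $g$.
\end{proof}

\subsection{Germs of concordances}
Let $S\subseteq T$ be closed subpolyhedra of $X$. Consider germs along $\Delta^p\times S\times\R_+$ of open embeddings into $\Delta^p\times X\times\R_+$, over $\Delta^p$, that fix $T\times\R_+$. The \emph{support} of such a germ is the set of points of $\Delta^p\times S\times\R_+$ near which it is not the identity. Let $\mc G(X)$ be the simplicial group of germs with compact support. For $U\subseteq X$ open, $\mc G(U)$ is the normal subgroup of germs supported over $U$.

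\begin{prop}\label{germs}
The map from the identity component of $C(X,T)$ to $\mc G(X)$ is surjective. In particular $\mc G(X)$ is connected. For open $U,U'\subseteq X$, the inclusions induce an isomorphism
\begin{equation}\label{excision}
\mc G(U)/\mc G(U\cap U')\cong\mc G(U\cup U')/\mc G(U').
\end{equation}
\end{prop}

\begin{proof}
Based simplices lift to based simplices by Lemma \ref{cutoff}(a), applied to a compact subset of $S\times\R_+$ that carries the support. So it suffices to lift a vertex $f$.

Triangulate $X$ with $S$ and $T$ as subcomplexes. Call a simplex $\tau\subseteq S$ \emph{bad} if the support of $f$ meets $\mathring\tau\times\R_+$. There are finitely many bad simplices. Let $\tau$ be one of least dimension, with link $L$, and work equivariantly for its stabilizer. By minimality, the support of $f$ meets $Z=\mathring\tau\times\R_+$ in a compact set.

Apply Lemma \ref{level} in $Z\times\mathring cL$, with $\phi$ the radius. It shows that $f\theta$ has the same germ along $Z$ as a concordance of $\mathring\tau\times\eps\,cL$ fixing $T$. By Lemma \ref{corner}(a), this is also the germ of a concordance of $\mathring\tau\times\mathring cL$ fixing $T$. Hence $f$ agrees near $Z$ with a concordance $h$ of the open star of $\tau$ that fixes $T$. Extend $h$ equivariantly over the orbit of the star. By Lemma \ref{alex}, $h$ lies in the identity component of $C(X,T)$.

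The simplices in the orbit of $\tau$ are not bad for $h^{-1}f$, and any new bad simplex has larger dimension. After finitely many steps no bad simplex remains. This proves the first statement.

That statement and Lemma \ref{cutoff}(b) give $\mc G(U\cup U')=\mc G(U)\,\mc G(U')$. By definition $\mc G(U)\cap\mc G(U')=\mc G(U\cap U')$. Together these give \eqref{excision}.
\end{proof}

\subsection{The fiber sequence}
List the conjugacy classes of subgroups as $(H_0),(H_1),\dots$, from the trivial group to $G$, in an order that refines subconjugacy. For a $G$-manifold $U$, let $S_j=S_j(U)$ be the closed set of points whose stabilizer is conjugate to $H_i$ for some $i>j$. With $H=H_j$, put
\begin{align*}
F_j(U)&=C(U,S_j), & Q_j(U)&=F_j(U)/F_{j-1}(U),\\
F_j^\circ(U)&=C(U\setminus S_j), & P_j(U)&=C(U_H/WH).
\end{align*}
The $F_j(U)$ form a finite filtration of $C(U)$ by normal subgroups, with $F_{-1}(U)=1$. We regard $Q_j(U)$ as a group of concordances of $S_{j-1}$. Let $R_j(U)$ be the group of germs of these concordances along $S_j\times\R_+$.

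\begin{prop}\label{sequence}
The image of $F_j^\circ(U)$ in $Q_j(U)$ is $P_j(U)$, and there is an exact sequence
\[
1\to P_j(U)\to Q_j(U)\to R_j(U)\to1,
\]
natural for open inclusions. The groups $R_j(U)$ are connected and satisfy \eqref{excision}.
\end{prop}

\begin{proof}
Let $\mc G$ and $\mc G'$ be the groups of germs along $S=S_j$, for $T=S_j$ and $T=S_{j-1}$ respectively. Proposition \ref{germs} gives exact sequences
\[
1\to F_{j-1}(U\setminus S_j)\to F_{j-1}(U)\to\mc G'(U)\to1,\qquad
1\to F_j^\circ(U)\to F_j(U)\to\mc G(U)\to1.
\]
Each term of the first is a normal subgroup of the corresponding term of the second, so the quotients form an exact sequence. The left quotient is $P_j(U)$, by Proposition \ref{extend} applied to $U\setminus S_j$. The right quotient is $R_j(U)$. It inherits connectivity and \eqref{excision} from $\mc G$ and $\mc G'$.
\end{proof}

Surjections of simplicial groups are Kan fibrations. So the exact sequence above is a fiber sequence, and \eqref{excision} gives a Mayer--Vietoris sequence for $\pi_*R_j$.

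\section{Stabilization and Whitehead theory}\label{sec:stab}

We treat two cases together. In the \emph{equivariant case} $\rho$ is the regular representation, and in the \emph{isovariant case} $\rho=0$. In both, put $D=D(\rho)\times J$.

\subsection{Concordance spectra}
Define $\beta\colon J\times\R_+\to\R$ as follows. It is odd in the first variable, it equals $u(1+a)$ at the integer points $(u,a)$, and it is linear on the triangles obtained by cutting each unit square along a diagonal. Then
\[
\psi(u,a)=\big(w,\ a-\max(0,|w|-1)\big),\qquad w=\beta(u,a),
\]
is a homeomorphism $J\times\R_+\to\R\times\R_+$. Define
\[
\St\colon C(X)\to C(X\times\R),\qquad \St(g)=\psi\,(g\times\id_J)\,\psi^{-1}.
\]
This commutes with $g\mapsto g\times\id_D$. Since $S_j(U\times D)\subseteq S_j(U)\times D$, both operations are defined for each functor $\Phi$ among $C,F_j,F_j^\circ,P_j,Q_j,R_j$. Put
\[
\Phi^\infty(U)=\colim_{l,n}\Phi(U\times D^l\times\R^n).
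\]
Iterating $\psi$ identifies $C(X\times\R^n)$ with $C(X\times J^n)$, and $\St$ with $-\times\id_J$. Since $D$ already has a factor $J$, we get $C^\infty(U)\cong\colim_l C(U\times D^l)$.

The factors $\R^n$ serve to deloop these groups. The \emph{shadow} of a $p$-simplex is the image of its support in $\Delta^p\times\R^n$. Let $\Phi[q]\subseteq\Phi^q$ consist of the $q$-tuples with pairwise disjoint shadows. The entries of such a tuple commute. Multiplying and omitting entries makes $q\mapsto\Phi[q]$ a $\Gamma$-space, compatibly with both stabilizations. We denote the spectrum associated by Segal \cite{Se} to the colimit by the corresponding bold letter. By cofinality, $\mb\Phi(U\times D^m)=\mb\Phi(U)$.

\begin{lem}\label{spectra}
There are natural equivalences $\Omega^\infty\mb\Phi(U)\simeq\Phi^\infty(U)$ and $\Omega^{\infty}\Sigma\mb\Phi(U)\simeq B\Phi^\infty(U)$. The sequences
\[
\mb F_{j-1}\to\mb F_j\to\mb Q_j,\qquad\mb P_j\to\mb Q_j\to\mb R_j
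\]
are cofiber sequences. The functor $\mb R_j$ takes the square formed by two open sets, their intersection and their union to a homotopy pushout.
\end{lem}

\begin{proof}
Given a finite complex of $q$-tuples, apply $\St$ and conjugate the entries by translations in the new coordinate, at different speeds. This eventually separates their shadows, and shadows that were disjoint stay disjoint. Thus $\Phi^\infty[q]\to(\Phi^\infty)^q$ is an equivalence. So the $\Gamma$-space is very special, and its underlying simplicial space maps by a levelwise equivalence to the bar construction of $\Phi^\infty$. The first statement follows from \cite{Se}.

None of our homomorphisms enlarges shadows, so all of them induce maps of connective spectra. The remaining statements can be checked on homotopy groups, where they follow from the definition of $Q_j$ and Proposition \ref{sequence}.
\end{proof}

\subsection{Comparison with the Whitehead spectrum}
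We first recall the nonequivariant theory. A map is \emph{simple} if its point inverses are contractible. For a compact polyhedron $Z$, let $\mc S(Z)$ be the simplicial category called $s\widetilde{\mc E}^h_\bullet(Z)$ in \cite[\S1.1]{WJR}. An object in degree $p$ is a PL Serre fibration $L\to\Delta^p$ of compact polyhedra that contains $\Delta^p\times Z$ as a deformation retract. Morphisms are simple PL maps over $\Delta^p$ and under $\Delta^p\times Z$. For noncompact $Z$, take the colimit over compact subpolyhedra. Union along $Z$ is a sum operation, and we let $\mb S(Z)$ be the resulting connective spectrum.

\begin{thm}[Nonequivariant results]\label{classical}
Let $N$ be a manifold.
\begin{enumerate}
\item[(a)] There is an equivalence $\mb S(Z)\simeq\Sigma^{-1}\bWh(Z)$, natural for embeddings \cite[\S3]{W2}, \cite[\S\S1.2--1.3]{WJR}. The functor $\bWh$ preserves $c$-connected maps for $c\ge2$ \cite{W1}.
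\item[(b)] Regarding a bundle of $h$-cobordisms as a family of polyhedra gives homomorphisms $\pi_iC(N)\to\pi_{i+1}\mb S(N)$ for $i\ge0$. They become isomorphisms in the colimit over $N\times J^n$ \cite[\S1.1]{WJR}.
\item[(c)] If $N$ is smoothable and $\dim N\ge\max(2k+7,3k+4)$, these homomorphisms are bijective for $i<k$ and surjective for $i=k$ \cite{Ig,BL}, \cite[\S1.4]{WJR}.
\item[(d)] The transfer along a disc bundle over $N$ becomes an equivalence in the colimit over $N\times J^n$ \cite[\S1]{Ha}.
\end{enumerate}
\end{thm}

In (a), the functors of \cite{WJR} preserve unions along $Z$, which is the sum used to deloop in \cite{W2}. Statement (d) comes from composing with the transfer along an inverse disc bundle, since the transfer along a trivial bundle is stabilization. The references treat compact $N$, and the general case follows by exhaustion and Lemma \ref{corner}(b).

For a $G$-manifold $U$, put
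\[
N_H(U)=\colim_l\,(U\times D^l)_H/WH.
\]
In the isovariant case this is equivalent to $U_H/WH$. In the equivariant case, the complement of $(U\times D^l)_H$ in $(U\times D^l)^H$ has codimension at least $l$. So in that case $N_H(U)\simeq U^H_{hWH}$, naturally in $U$.

\begin{prop}\label{whitehead}
For $H=H_j$ there is an equivalence $\mb P_j(U)\simeq\Sigma^{-2}\tau_{\ge2}\bWh(N_H(U))$, natural for open inclusions.
\end{prop}

\begin{proof}
We lift the homomorphisms of Theorem \ref{classical}(b) to maps of spectra, and then show that these are compatible with both stabilizations.

Let $g$ be a $p$-simplex of $C(N)$. A \emph{roof} for $g$ is a compactly supported PL function $\phi\colon\Delta^p\times N\to\R_+$ such that $g$ is the identity on $\{t\ge\phi\}$. The polyhedron $L_\phi=\{t\le\phi\}$ contains $\Delta^p\times N$ as the graph of $\phi$. It is a fiberwise retract of a product, hence a Serre fibration over $\Delta^p$. So it is an object of $\mc S(N)$, and $g$ is an automorphism of it. For roofs $\phi\le\phi'$, truncation of the height is a simple map $L_{\phi'}\to L_\phi$ that commutes with $g$.

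Replace the $\Gamma$-space $C(N\times\R^n)[-]$ by the nerve of the simplicial poset of tuples equipped with roofs that have disjoint shadows. This is a levelwise equivalence, because the choices of roofs for a given tuple form a nonempty set closed under minima. Adding disjointly supported roofs corresponds to the sum in $\mc S$. We therefore get a map of $\Gamma$-spaces to the nerve of the category of objects of $\mc S(N\times\R^n)$ with an automorphism, and from there to the free loop space of $|\mc S(N\times\R^n)|$. Pass to spectra and project $\mb S^{S^1_+}\to\Sigma^{-1}\mb S$. The resulting map is natural for open inclusions, and on $\pi_iC(N\times\R^n)$ it is the homomorphism of Theorem \ref{classical}(b), up to sign.

Up to an open inclusion, a stabilization step for $P_j$ replaces a manifold $N$ by a manifold $N^+\supseteq N$, and $g$ by a concordance $g^+$. In each case we define a roof $\phi^+$ for $g^+$ and a function $\nu\colon N^+\times\R_+\to[0,1]$.
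\begin{itemize}
\item For $-\times\id_D$, the manifold $N^+$ is a flat bundle over $N$ with fiber $D^H$. Let $\phi^+$ be the pullback of $\phi$, and let $\nu$ be the norm in the fiber.
\item For $\St$ we have $N^+=N\times\R$. Let $\phi^+=\max\big(0,\phi-\max(0,|w|-1)\big)$, and let $\nu(x,\psi(u,a))=|u|$.
\end{itemize}
In both cases $\nu$ is preserved by $g^+$ and vanishes exactly on $N\times\R_+$. It is also nonincreasing in the height; in the second case this holds because $\beta(u,a)$ is nondecreasing in $a$ for $u\ge0$.

For a linear function $\eta\colon\Delta^p\to[0,1]$, put
\[
L^\eta=\mathrm{graph}(\phi^+)\cup\big(L_{\phi^+}\cap\{\nu\le\eta\}\big).
\]
This is invariant under $g^+$. It is a continuous fiberwise retract of $L_{\phi^+}$: in the product coordinates on (disc)$\,\times\,\R_+$, move each point upward and radially inward at unit speed until it meets $L^\eta$. Since $\nu$ is nonincreasing in the height, $L^\eta$ deformation retracts vertically to the graph, and the truncation maps restrict to simple maps. Moreover $L^1=L_{\phi^+}$ and $L^0=L_\phi\cup_NN^+$. Hence $\eta\mapsto(L^\eta,g^+)$ is a simplicial homotopy of maps of $\Gamma$-spaces, from pushforward along $N\subseteq N^+$ to stabilization. It is natural for open inclusions.

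Performing the two steps alternately and taking the sequential homotopy colimit, we obtain a natural map $\mb P_j(U)\to\Sigma^{-2}\bWh(N_H(U))$. The same homotopy applies to the factors $D(\rho)$ and $J$ of $D$ separately. So on homotopy groups we may first take the colimit over the factors $J$, and Theorem \ref{classical}(b) shows that the map is an isomorphism on $\pi_i$ for $i\ge0$.
\end{proof}

\subsection{Spaces of $h$-cobordisms}
Let $M$ be a compact $G$-manifold. An \emph{equivariant $h$-cobordism} on $M$ is a compact $G$-manifold $W$ with
\[
\partial W=M\cup(\partial M\times[0,1])\cup M',
\]
such that $M\to W\leftarrow M'$ are equivariant homotopy equivalences. It is \emph{isovariant} if $M_H\to W_H\leftarrow M'_H$ are homotopy equivalences for all $H$. As in \cite[\S1.1]{WJR}, a $p$-simplex of $\mc H_G(M)$ is a bundle of such manifolds over $\Delta^p$, relative to $\Delta^p\times M$, and stabilization is the product with a disc. Let $\mc H^{\mathrm{st}}(M)$ be the colimit over $M\times D^l$, using only isovariant $h$-cobordisms in the isovariant case. Thus $\mc H^{\mathrm{st}}(M)$ is $\mc H_G^{\mc U}(M)$ or $\mc H^\infty_{G\iso}(M)$.

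We use the PL equivariant $s$-cobordism theorem of \cite{BQ,Ro}. See also \cite{St}, and see \cite{Lu} for the equivariant Whitehead group.

\begin{thm}[Browder--Quinn, Rothenberg]\label{scob}
Suppose that all strata of $M$ have dimension at least five. The torsions of the strata classify the isovariant $h$-cobordisms on $M$ by $\bigoplus_{(H)}\Wh(M_H/WH)$, and these $h$-cobordisms are invertible. Suppose also that $M^H\setminus M_H$ has codimension at least three in $M^H$ for every $H$. Then all equivariant $h$-cobordisms on $M$ are isovariant, and equivariant torsion classifies them by $\Wh^G(M)\cong\bigoplus_{(H)}\Wh(M^H_{hWH})$.
\end{thm}

\begin{prop}\label{components}
There is an equivalence $\mc H^{\mathrm{st}}(M)\simeq\big(\bigoplus_{(H)}\Wh(N_H(M))\big)\times BC^\infty(M)$.
\end{prop}

\begin{proof}
After replacing $M$ by $M\times D^l$ with $l\ge5$, the relevant part of Theorem \ref{scob} applies. The relevant torsion is unchanged by the product with $D$. This computes $\pi_0$.

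The component of $W$ in $\mc H_G(M)$ is $B\Aut(W,M)$. Pushing along a collar of $M$ shows that $\Aut(W\setminus M)\to\Aut(W,M)$ is an equivalence. Since $W$ is invertible, the usual infinite swindle gives $W\setminus M\cong M'\times\R_+$ and $W\setminus M'\cong M\times\R_+$. So the component of $W$ is $BC(M')$, compatibly with stabilization. Also
\[
\Int M'\times\R\cong\Int W\cong\Int M\times\R.
\]
Hence $C^\infty(M')\simeq C^\infty(M)$, by Lemma \ref{corner}(b) and cofinality.
\end{proof}

\section{The splitting theorem}\label{sec:split}

Fix a triangulated compact $G$-manifold $M$, and let $O_\sigma$ be as in the introduction. For the empty simplex put $O_\emptyset=M$. For a diagram of spectra $\sigma\mapsto\mb\Phi(O_\sigma)$, define
\[
\overline{\mb\Phi}=\cofib\Big(\hocolim_{\sigma\ne\emptyset}\mb\Phi(O_\sigma)\to\mb\Phi(M)\Big).
\]
This construction preserves objectwise equivalences and cofiber sequences.

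\subsection{The filtration quotients}

\begin{prop}\label{quotients}
For $\sigma\neq\emptyset$, the groups $F_j(O_\sigma\times D^l\times\R^n)$ and $Q_j(O_\sigma\times D^l\times\R^n)$ are contractible. The maps
\[
\mb F_j(M)\to\overline{\mb F}_j,\qquad\mb Q_j(M)\to\overline{\mb Q}_j\leftarrow\overline{\mb P}_j
\]
are equivalences.
\end{prop}

\begin{proof}
By Lemma \ref{corner}(a), $O_\sigma\times D^l\times\R^n\times\R_+$ has the form $G\times_K\mathring cL$. The set $S_j$ is defined by isotropy, so it meets $\mathring cL$ in a subcone or not at all. Lemma \ref{alex} gives the first statement, and with it the first two equivalences.

The sets $O_v$, for vertices $v$, form a finite open cover of $M$, and their nonempty intersections are the $O_\sigma$. By Lemma \ref{spectra} and induction on the size of the cover, $\overline{\mb R}_j\simeq0$. The cofiber sequence $\mb P_j\to\mb Q_j\to\mb R_j$ then gives the third equivalence.
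\end{proof}

\subsection{Stable splitting}

\begin{prop}\label{section}
The map $\mb F_j^\circ(O_\sigma)\to\mb P_j(O_\sigma)$ has a section in the homotopy category of diagrams indexed by the simplices $\sigma$, including the empty one.
\end{prop}

\begin{proof}
Let $H=H_j$. We may assume that $N_H(M)$ is nonempty. We thicken the stratum to a manifold $B$, embed a disc bundle over $B$ in a stabilization of $M$, and transfer.

\emph{The base.} Put $O_\sigma^*=O_\sigma^H$ in the equivariant case, and $O_\sigma^*=(O_\sigma)_H$ in the isovariant case. Let $Z_\sigma$ be the union of the closed simplices of the barycentric subdivision that lie in $O_\sigma^*$. These are nested compact deformation retracts of the $O_\sigma^*$.

In the equivariant case, embed $Z_\emptyset$ in a representation $V$ of $WH$, and let $B$ be a regular neighborhood. In the isovariant case, embed $Z_\emptyset/WH$ in a trivial representation $V$, and let $B\supseteq Z_\emptyset$ be the corresponding $WH$-cover of a regular neighborhood. In both cases we have a codimension zero local embedding $\iota\colon B\to V$.

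Let $r\colon B\to O_\emptyset^*\cap\Int M$ be a retraction onto $Z_\emptyset$, followed by a small push along a collar of $\partial M$. Choose nested open regular neighborhoods $B_\sigma\subseteq\Int B$ of the $Z_\sigma$, so small that $r(\overline B_\sigma)\subseteq O_\sigma$. Then each $r\colon B_\sigma\to O_\sigma^*$ is a homotopy equivalence.

\emph{The bundle.} Lemma \ref{disc}, for the group $NH$, gives a disc bundle $E\subseteq B\times\Int M\times\R_+$ over $B$. Take it so thin that $E|_{\overline B_\sigma}$ projects into $O_\sigma$ for every $\sigma$. Choose an isomorphism of $NH$-representations $V\oplus\R\oplus V'\cong(\rho\oplus\R)^m$, and replace $E$ by $E\times D(V')$. Let $v\in\Int D^m$ have stabilizer $NH$ in the equivariant case, and let $v=0$ in the isovariant case. Consider
\[
G\times_{NH}E\to M\times D^m,\qquad[g;b,x,t,v']\mapsto g\cdot\big(x,\ v+\eps(\iota b,t,v')\big).
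\]
For small $\eps$ and thin $E$, this is a codimension zero embedding. In the equivariant case the reason is that different cosets of $NH$ move $v$ to different points. In the isovariant case the map is locally injective, and it is injective on the compact section because $r(b)$ has stabilizer exactly $H$.

\emph{The transfer.} Choose an $NH$-homeomorphism $D\cong D^H\times D'$, where $D'$ is a disc in the complement of the $H$-fixed subspace. Then $E\times D^l\to B\times(D^H)^l$ is a disc bundle. Let $Y_{\sigma,l}$ be the part of $B_\sigma\times(D^H)^l$ on which $WH$ acts freely, and let $X_{\sigma,l}$ be the restriction of the bundle to $Y_{\sigma,l}$. Put $X^\circ_{\sigma,l}=X_{\sigma,l}\cap(\Int E\times D^l)$.

All stabilizers in $X_{\sigma,l}$ are subgroups of $H$. So $G\times_{NH}X^\circ_{\sigma,l}$ is an open subset of $O_\sigma\times D^{m+l}$ that misses $S_j$. We obtain homomorphisms
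\begin{equation}\label{zigzag}
\widetilde C(X_{\sigma,l})\to C(X_{\sigma,l})\xleftarrow{\ \sim\ }C(X^\circ_{\sigma,l})\to F_j^\circ(O_\sigma\times D^{m+l}).
\end{equation}
Here the first three groups are $NH$-equivariant, and the middle map is an equivalence by Lemma \ref{corner}(b). After inserting factors $\R^n$, these maps are natural in $\sigma$, commute with both stabilizations, and preserve shadows. They define a map $\widetilde{\mb C}_\sigma\to\mb F_j^\circ(O_\sigma)$ in the homotopy category of diagrams of spectra.

It suffices to show that the composite to $\mb P_j(O_\sigma)$ is an equivalence for each $\sigma$. Restrict \eqref{zigzag} to $H$-fixed sets. By Lemma \ref{lift}, applied to $X_{\sigma,l}$ and to $X_{\sigma,l}^H$, the composite is the transfer along the disc bundle $X^H_{\sigma,l}/WH\to Y_{\sigma,l}/WH$, followed by the map induced by the open inclusion
\[
(X^\circ_{\sigma,l})^H/WH\subseteq(O_\sigma\times D^{m+l})_H/WH.
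\]
The transfer is an equivalence in the colimit over $n$, by Theorem \ref{classical}(d). In the isovariant case the inclusion is a homotopy equivalence, because $r\colon B_\sigma\to O_\sigma^*$ is one. In the equivariant case it comes from the homotopy equivalence
\[
(\Int E|_{B_\sigma}\times D^l)^H\to(O_\sigma\times D^{m+l})^H
\]
by deleting subsets of codimension at least $l$ and dividing by a free action. So its connectivity tends to infinity with $l$. By Theorem \ref{classical}(a) and (b), it induces an equivalence in the colimit.
\end{proof}

\begin{thm}\label{spectrumsplit}
In both the equivariant and the isovariant case, there is an equivalence of spectra
\[
\Sigma^2\mb C(M)\simeq\bigvee_{(H)}\cofib\Big(\hocolim_{\sigma\ne\emptyset}\tau_{\ge2}\bWh(N_H(O_\sigma))\to\tau_{\ge2}\bWh(N_H(M))\Big).
\]
\end{thm}

\begin{proof}
The composite $\overline{\mb F^\circ_j}\to\overline{\mb F}_j\to\overline{\mb Q}_j$ equals $\overline{\mb F^\circ_j}\to\overline{\mb P}_j\to\overline{\mb Q}_j$. The latter has a section by Propositions \ref{section} and \ref{quotients}. So $\mb F_j(M)\to\mb Q_j(M)$ has a section, and $\mb F_j(M)\simeq\mb F_{j-1}(M)\vee\overline{\mb P}_j$. Now use induction on $j$ and Proposition \ref{whitehead}.
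\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{isovariant}]
Let $\mb W_H$ be the cofiber of
\[
\hocolim_{\sigma\ne\emptyset}\tau_{\ge2}\bWh(N_H(O_\sigma))\to\bWh(N_H(M)).
\]
The source has no homotopy below degree two. So $\pi_1\mb W_H=\Wh(N_H(M))$, and $\tau_{\ge2}\mb W_H$ is the summand in Theorem \ref{spectrumsplit}. Lemma \ref{spectra} and Proposition \ref{components} now give
\[
\mc H^{\mathrm{st}}(M)\simeq\prod_{(H)}\Omega^{\infty+1}\mb W_H.
\]
In the isovariant case this is Theorem \ref{isovariant}.

In the equivariant case $N_H(U)\simeq U^H_{hWH}$. Each $O_\sigma^H$ with $\sigma\ne\emptyset$ is $WH$-homotopy equivalent to a finite $WH$-set. On such a space, the assembly map for $\tau_{\ge2}\bWh((-)_{hWH})$ is an equivalence. Also $M^H$ is the equivariant homotopy colimit of the $O_\sigma^H$, and the source of assembly preserves homotopy colimits. Hence $\mb W_H\simeq\bWh(M^H;WH)$.
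\end{proof}

\begin{proof}[Proof of Corollary \ref{Atheory}]
There is a natural cofiber sequence $\mb A(*)\wedge Z_+\to\mb A^s(Z)\to\tau_{\ge2}\bWh(Z)$, and it maps to the one defining $\bWh(Z)$. The functor $X\mapsto\mb A(*)\wedge(X_{h\Pi})_+$ preserves homotopy colimits, so its assembly map is an equivalence. Therefore the cofiber of $X_+\wedge_{\Or\,\Pi}\mb A^s((-)_{h\Pi})\to\mb A(X_{h\Pi})$ is $\bWh(X;\Pi)$. Apply Theorem \ref{main}.
\end{proof}

\subsection{Comparison with the smooth formula}

\begin{lem}\label{induction}
For a nontrivial subgroup $K\le G$, the map $\pi_5\bWh(BK)\otimes\Q\to\pi_5\bWh(BG)\otimes\Q$ is nonzero.
\end{lem}

\begin{proof}
Tensor all groups with $\Q$. For finite $\Pi$, the maps $\pi_5\mb A(B\Pi)\to K_5(\Z\Pi)\to K_5(\Q\Pi)$ are isomorphisms \cite{W1,Ku}. Since $B\Pi$ is rationally acyclic, $\pi_5\bWh(B\Pi)$ is the cokernel of induction $K_5(\Q)\to K_5(\Q\Pi)$. By \cite{Bo}, $K_5(\Q)$ is one-dimensional; let $b$ span it.

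The product of $b$ with the trivial $\Q K$-module induces to $[\Q[G/K]]\,b$. We must show that this is not a multiple of $[\Q G]\,b$. Apply the two exact functors that take the underlying vector space and the $G$-invariants. They send the two classes to $(|G/K|\,b,\,b)$ and $(|G|\,b,\,b)$, and these are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
If the action is free, only $H=1$ contributes, and the source of assembly vanishes because $\bWh(*)\simeq0$.

Otherwise $M$ contains an orbit $G/K$ with $K\ne1$. The image of $\pi_5\bWh(BK)$ in $\pi_5\bWh(M_{hG})$ maps to zero in $\pi_5\bWh(M;G)$. By Lemma \ref{induction} and the projection $M_{hG}\to BG$, this image is infinite. So the comparison map is not injective on $\pi_4$.

Finally $\bWh(*;\Pi)\simeq\tau_{\le1}\bWh(B\Pi)$. Thus $\mc H_G^{\mc U}(*)$ is equivalent to the discrete set $\bigoplus_{(H)}\Wh(BWH)$. On the other hand $\pi_4\mc H^\infty(BG)$ is infinite for $G\neq1$, by Lemma \ref{induction}.
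\end{proof}

The PL version of the unstable formula \cite[Theorem 1.5]{GIMM} fails for the same reason. Take $G\neq 1$ and $M=D(\R[G])^l$. The identity component of the isovariant $h$-cobordism space is $BC(M)$, which is contractible by Lemmas \ref{corner}(a) and \ref{alex}. For large $l$, the factor predicted for the free stratum has $\pi_4\cong\pi_5\bWh(BG)$ by Theorem \ref{classical}, and this group is infinite.

\subsection{The stable range}

\begin{proof}[Proof of Theorem \ref{range}]
By general position, $U_H/WH\to U^H_{hWH}$ is $(k+2)$-connected for every open $U\subseteq M$.

Consider the PL case. By Theorem \ref{classical}(a), (c) and Proposition \ref{whitehead}, the map $P_j(U)\to P_j^\infty(U)$ is $k$-connected. For $\sigma\ne\emptyset$, the groups $Q_j(O_\sigma)$ and $Q_j^\infty(O_\sigma)$ are contractible by Proposition \ref{quotients}. So $R_j(O_\sigma)\to R_j^\infty(O_\sigma)$ is $(k+1)$-connected. The Mayer--Vietoris sequence and the five lemma extend this to every finite union of the $O_\sigma$, and in particular to $M$. By Proposition \ref{sequence}, $Q_j(M)\to Q_j^\infty(M)$ is $k$-connected. By induction on $j$, so is $C(M)\to C^\infty(M)$.

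Stabilization of $h$-cobordisms is a bijection on $\pi_0$, by Theorem \ref{scob}. On the component of an $h$-cobordism with top $M'$, it is the map $BC(M')\to BC^\infty(M')$. Since $\Int M'\times\R\cong\Int M\times\R$, the manifold $M'$ satisfies the same hypotheses as $M$; for smoothability this uses the Cairns--Hirsch product theorem. So the map is $(k+1)$-connected on every component.

In the smooth case, equivariant $h$-cobordisms on $M$ are isovariant. By \cite[Theorem 1.5 and \S7.2]{GIMM}, stabilization is equivalent to the product of the maps
\[
\mc H(M_{[H]}/WH)\to\mc H^\infty(M_{[H]}/WH)\to\mc H^\infty(M^H_{hWH}),
\]
where $M_{[H]}$ is the compactified stratum. The first map is $(k+1)$-connected by \cite{Ig}. So is the second, because the smooth Whitehead spectrum also preserves $(k+2)$-connected maps.
\end{proof}

\end{document}
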